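\documentclass[12pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\KL}{\mathcal{K}\ell}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\mods}[1]{\,(\mathrm{mod}\,{#1})}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

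\title[Simultaneous non-vanishing in shrinking sectors]{Simultaneous non-vanishing of central values of $L$-functions in shrinking sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a,b$ be non-zero integers and $q$ a large prime. Among the characters modulo $q$ whose Gauss sum points into a given arc of length at least $q^{-\eta}$, a proportion at least $c$ satisfies $L(\chi^a,\frac12)L(\chi^b,\frac12)\neq0$. Here $c,\eta>0$ are absolute. The main ingredient is a large sieve inequality for such characters, valid for Dirichlet polynomials of length almost $q$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $q$ be a prime and let $a,b$ be non-zero integers. Fouvry, Kowalski and Michel \cite{FKM24} evaluated the average of $L(\chi^a,\frac12)L(\chi^b,\frac12)$ over the characters $\chi$ modulo $q$, the second moment of a \emph{toroidal family}. We study the non-vanishing of this product when the normalized Gauss sum $\varepsilon(\chi)=e^{i\theta(\chi)}$ is confined to an arc. For an interval $I\subset(-\pi,\pi]$ of length $|I|$, put
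\[
E(a,b;q,I)=\bigl|\{\chi\neq\chi_0:\ L(\chi^a,\tfrac12)L(\chi^b,\tfrac12)\neq0,\ \theta(\chi)\in I\}\bigr|.
\]
Berta and zur Verth \cite[Theorems 1.1 and 8.1]{BzV} proved that $E(a,b;q,I)\geq C(a,b,I)q$ for fixed $I$ and $q\to\infty$. Their constant is quadratic in $|I|$ and decreases with $|ab|$. Since about $|I|q/2\pi$ characters have their angle in $I$, the resulting proportion inside the sector tends to zero with $|I|$.

We obtain the correct order of magnitude, with a constant independent of $a$ and $b$, and we allow $I$ to shrink like a power of $q$.

\begin{thm}\label{thm:main}
There are absolute constants $c,\eta>0$ with the following property. Let $a,b$ be non-zero integers and let $q\geq q_0(a,b)$ be prime. For every interval $I\subset(-\pi,\pi]$ with $|I|\geq q^{-\eta}$ we have
\[
E(a,b;q,I)\geq c|I|q.
\]
More precisely, there are at least $c|I|q$ even characters with $\theta(\chi)\in I$ for which both $|L(\chi^a,\frac12)|$ and $|L(\chi^b,\frac12)|$ exceed $c(\log q)^{-1/2}$.
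\end{thm}

Shrinking intervals were previously treated for the single value $L(\chi,\frac12)$, that is, for $a=b=1$. There Earnst \cite{Ea} obtained the proportion $\frac1{25}-\frac{96}{5}\eta-o(1)$ among even characters, for $|I|\geq q^{-\eta}$ and $\eta<1/480$. Our method extends this range.

\begin{thm}\label{thm:single}
For every $0<\eta<1/40$ there is $c(\eta)>0$ such that $E(a,a;q,I)\geq c(\eta)|I|q$ whenever $a\neq0$, the prime $q$ exceeds $q_0(a,\eta)$, and $|I|\geq q^{-\eta}$.
\end{thm}

Both theorems rest on the following large sieve inequality, our main technical result.

\begin{thm}\label{thm:sieve}
Let $a,l\geq1$ be integers and $0<\delta<1$. Let $q$ be a prime, large in terms of $a,l,\delta$. For every interval $I\subset(-\pi,\pi]$, every
\[
1\leq N\leq\bigl(|I|^{4l+2}q^{1-\delta}\bigr)^{l/(l+1)}
\]
and all complex numbers $\alpha_n$, we have
\[
\sum_{\substack{\chi\neq\chi_0\\ \theta(\chi)\in I}}\Bigl|\sum_{n\leq N}\alpha_n\chi^a(n)\Bigr|^2\leq 2l\,|I|\sum_{\chi\mods q}\Bigl|\sum_{n\leq N}\alpha_n\chi^a(n)\Bigr|^2 .
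\]
\end{thm}

Deligne's bound for Kloosterman sums gives such an inequality only for $N$ below $q^{1/2}$. Theorem \ref{thm:sieve} reaches every exponent less than $1$. This is the limit, since a polynomial of length $q-1$ can isolate one character.

We also need a moment estimate which is polynomial in the power of the Gauss sum. The corresponding estimate in \cite[Theorem 1.2]{BzV} has an unspecified dependence on that power.

\begin{thm}\label{thm:moment}
There is an absolute constant $A$ such that the following holds. Let $1\leq a<b$ and $k\neq0$, with $(a,k)\neq(1,-1)$. Uniformly in $\xi\in\FF_q^\times$,
\[
\frac2{q-1}\sum_{\substack{\chi(-1)=1\\ \chi^a,\,\chi^b\neq\chi_0}}\chi(\xi)L(\chi^a,\tfrac12)L(\chi^{-b},\tfrac12)\varepsilon(\chi)^k\ll_{a,b,\epsilon}|k|^Aq^{-1/120+\epsilon}.
\]
\end{thm}

\begin{rem}
The constants $c$ and $\eta$ in Theorem \ref{thm:main} are very small and we have not computed them. In particular we do not improve Earnst's numerical proportion in his range. The expected proportion is $1$, and the angles are known to equidistribute in all intervals of length $q^{-1/4+\epsilon}$. We reach neither that proportion nor that range.
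\end{rem}

Angular restrictions appear earlier in the work of Hough \cite{Ho} on large values, and in that of Blomer, Fouvry, Kowalski, Michel, Mili\'cevi\'c and Sawin \cite{BFKMMS} on twists of a cusp form. For products of three $L$-values without angular restriction, see \cite{FKMS2}.

We now describe the proof of Theorem \ref{thm:main}. The extra factor $|I|$ in \cite{BzV} arises because the mollified fourth moment of Zacharias \cite{Za} is taken over all characters. We cannot bound that moment on a sector either, as the terms $n\approx q^{1/2}$ of the $L$-series lie just beyond Theorem \ref{thm:sieve}. Instead we average mollifiers of many different lengths. This makes those terms small in mean square, and Theorem \ref{thm:sieve} bounds the fourth moment of the rest.

For Theorem \ref{thm:sieve} we show, by computing traces, that the relevant operator has few large eigenvalues. Multiplication by $\chi^a(r)$ for small $r$ turns one counterexample into many, which gives a contradiction. Playing a trace against a multiplicity is familiar from Sarnak and Xue \cite{SX}. The traces are exponential sums which are degenerate for their Newton polyhedra, and we need full square-root cancellation in them.

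The sections are organized as follows.
\begin{itemize}
\item Section \ref{s:afe} decomposes the central value.
\item Section \ref{s:sheaves} collects facts on complexity and weights.
\item Section \ref{s:complete} bounds the complete sums, and Section \ref{s:sieve} deduces Theorem \ref{thm:sieve}.
\item Section \ref{s:typeI} treats type I sums and toric congruences.
\item Section \ref{s:moments} proves Theorem \ref{thm:moment} and evaluates the mollified moments.
\item Section \ref{s:nonvanishing} proves Theorems \ref{thm:main} and \ref{thm:single}.
\end{itemize}

\subsection*{Notation}
We put $e(x)=e^{2\pi ix}$ and $\psi(x)=e(x/q)$. On a finite extension $F$ of $\FF_q$, the letter $\psi$ denotes the composite with the trace. The trivial character is $\chi_0$. For all $\chi$ and $k\geq1$ we set
\[
\varepsilon(\chi)=q^{-1/2}\sum_{x\in\FF_q^\times}\chi(x)\psi(x),\qquad
\Kl_k(x)=q^{-(k-1)/2}\sum_{x_1\cdots x_k=x}\psi(x_1+\dots+x_k).
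\]
The Artin--Schreier sheaf of a function $f$ is $\cL(f)$, and $\KL_k$ is the Kloosterman sheaf, of weight $0$ and rank $k$. The $a$-th power map is $[a]$. A complex is called lisse if its cohomology sheaves are. We write $\log_qn=\log n/\log q$, and $n\sim N$ for $N\leq n<2N$. The number $\epsilon>0$ is arbitrarily small and may vary. Except in Sections \ref{s:sheaves} and \ref{s:nonvanishing}, implied constants may depend on $a,b,l,\delta,\epsilon$ and on fixed smooth functions. The prime $q$ is always large in terms of these.

\section{The approximate functional equation}\label{s:afe}

Let $\chi$ be even and non-trivial. For $f\in C_c^\infty(0,\infty)$, Poisson summation gives
\begin{equation}\label{eq:poisson}
\sum_{n\geq1}\frac{\chi(n)}{\sqrt n}f(n)=\varepsilon(\chi)\sum_{n\geq1}\frac{\bar\chi(n)}{\sqrt n}\tilde f\Bigl(\frac nq\Bigr),\qquad
\tilde f(y)=2\int_0^\infty f\Bigl(\frac uy\Bigr)\frac{\cos2\pi u}{\sqrt u}\,du.
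\end{equation}
Suppose that $x^jf^{(j)}(x)\ll_j1$ for all $j\geq0$ and that $f$ vanishes on $(0,N)$. Estimating trivially for $u\leq1$ and integrating by parts for $u>1$, we get
\begin{equation}\label{eq:decay}
\tilde f(y)\ll_B(1+Ny)^{-B}\qquad(B\geq0).
\end{equation}

Fix a smooth dyadic partition of unity, given by a function $W$ supported in $[\frac12,2]$. Partial summation in the tail of the $L$-series gives
\begin{equation}\label{eq:dyadic}
L(\chi,\tfrac12)=\sum_{N=2^i\leq q^{20}}D_N(\chi)+O(q^{-5}),\qquad D_N(\chi)=\sum_n\frac{\chi(n)}{\sqrt n}W\Bigl(\frac nN\Bigr).
\end{equation}
To \emph{dualize} $D_N$ means to use \eqref{eq:poisson} and \eqref{eq:decay} in the form
\[
D_N(\chi)=\varepsilon(\chi)\sum_{n\leq q^{1+\epsilon}/N}\frac{\bar\chi(n)}{\sqrt n}\gamma_N(n)+O(q^{-5}),
\]
where the $\gamma_N(n)$ are bounded and independent of $\chi$.

We also need a decomposition which is smooth on the logarithmic scale. Put
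\[
L_F(\chi)=\sum_n\frac{\chi(n)}{\sqrt n}F(\log_qn),\qquad M_F(\chi)=\sum_d\frac{\mu(d)\chi(d)}{\sqrt d}F(\log_qd).
\]
Fix a smooth real function $g$, equal to $1$ on $[-3,3]$ and supported in $[-4,4]$. Let $g_\delta(x)=g((x-\frac12)/\delta)$.

\begin{lem}\label{lem:three}
Let $0<\delta<1/100$. There are smooth real functions $F_1,F_2$ supported in $[-1,\frac12-2\delta]$, with $F_i^{(j)}\ll_{j,\delta}1$ uniformly in $q$, such that for all even $\chi\neq\chi_0$
\[
L(\chi,\tfrac12)=L_{g_\delta}(\chi)+L_{F_1}(\chi)+\varepsilon(\chi)\overline{L_{F_2}(\chi)}+O(q^{-5}).
\]
\end{lem}

\begin{proof}
On $[0,20]$ write $1=F_1+g_\delta+F$, with $F_1$ supported in $[-1,\frac12-3\delta]$ and $F$ in $[\frac12+3\delta,21]$. By \eqref{eq:poisson} we have $L_F(\chi)=\varepsilon(\chi)L_{F^*}(\bar\chi)$, where
\[
F^*(x)=2\int_0^\infty F(1-x+\log_qu)\frac{\cos2\pi u}{\sqrt u}\,du.
\]
Applying \eqref{eq:decay} to the derivatives of $F$ shows that those of $F^*$ are bounded. It also gives $F^*(x)\ll_Bq^{-B(x-1/2+3\delta)}$. Let $F_2$ be $F^*$ times a fixed cutoff, equal to $1$ on $[0,\frac12-\frac52\delta]$ and supported in $[-1,\frac12-2\delta]$.
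\end{proof}

\begin{lem}\label{lem:gauss}
Let $c_1,\dots,c_r$ be integers prime to $q$, and suppose that the multiset $\{c_i\}$ is not invariant under $c\mapsto-c$. For $x\in\FF_q^\times$,
\[
\Bigl|\frac1{q-1}\sum_{\chi\mods q}\chi(x)\prod_i\varepsilon(\chi^{c_i})\Bigr|\leq q^{-1/2}\sum_i|c_i|.
\]
\end{lem}

\begin{proof}
The average equals $q^{-r/2}\sum\psi(y_1+\dots+y_r)$, summed over $x\prod y_i^{c_i}=1$. By the Hasse--Davenport relation \cite[5.6.2]{GKM}, the cohomology of this sum is geometrically a stalk of a hypergeometric complex; compare \cite[Section 3]{BzV}. Each $c_i$ contributes the characters of order dividing $c_i$, upstairs if $c_i>0$ and downstairs if $c_i<0$. By hypothesis the two multisets of characters differ. By \cite[8.4.2 and 8.4.10]{ESDE}, the cohomology is therefore concentrated in degree $r-1$ and has dimension at most $\sum|c_i|$. Deligne's theorem \cite{WeilII} concludes the proof.
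\end{proof}

\section{Complexity and weights}\label{s:sheaves}

Let $c(\cA)$ denote the complexity \cite{QST} of an $\ell$-adic complex $\cA$ on $\Aff^n$. Other affine varieties, such as tori, are viewed as closed subvarieties of an affine space. The degree of a variety is the sum of the degrees of its components. We use the following facts from \cite[Theorem 6.8, Proposition 6.21, Theorem 6.23]{QST}. The implied constants depend only on the ambient dimensions.
\begin{enumerate}
\item[(Q1)] We have $c(\cA\otimes\cA')\ll c(\cA)c(\cA')$. If $f$ is a polynomial map of degree $\leq\Delta$, then $f^*$ and $Rf_!$ multiply the complexity by $\ll\Delta^{O(1)}$. In particular the stalks and the compactly supported cohomology of $\cA$ have total dimension $\ll c(\cA)$.
\item[(Q2)] The complex $\cA$ is lisse outside a hypersurface of degree $\ll c(\cA)$.
\end{enumerate}
On $\Aff^1$ the complexity is the larger of the generic rank and the sum of the Betti numbers. Hence $c(\KL_k)\ll k$ and $c(\cL(hx))\ll1$. A closed subvariety of $\Aff^n$ of degree $\Delta$ is the zero set of $n+1$ polynomials of degree $\leq\Delta$. By (Q1), its constant sheaf has complexity $\ll\Delta^{O(1)}$.

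The next lemma is the principle behind Xu's method \cite{Xu}. The implied constant in its hypothesis does not appear in its conclusion.

\begin{lem}\label{lem:weights}
Let $X/\FF_q$ be smooth of pure dimension $j$, and let $\cA$ be a mixed lisse complex on $X$ with trace function $t_\cA$. Suppose that, for some $m\geq1$ and $w\in\RR$,
\[
\sum_{x\in X(F)}|t_\cA(x;F)|^{2m}\ll_\cA|F|^{j+mw}
\]
for all finite extensions $F/\FF_q$. Then $|t_\cA(x;\FF_q)|\leq q^{w/2}\sum_i\dim\mathcal H^i(\cA)_x$ for $x\in X(\FF_q)$.
\end{lem}

\begin{proof}
Replace $X$ by the component containing $x$, which is geometrically connected. By H\"older's inequality we may take $m=1$. Write $t_\cA=\sum n_it_{\cF_i}$ with $n_i\neq0$, where the $\cF_i$ are distinct arithmetically irreducible constituents of the cohomology sheaves. They are pure; let $w'$ be the largest weight. By \cite{WeilII}, the sequence $q^{-\nu(j+w')}\sum_{x}|t_\cA(x;\FF_{q^\nu})|^2$ has a positive Ces\`aro limit. Indeed, only pairs of sheaves of weight $w'$ contribute, and Frobenius has the eigenvalue $1$ on the geometric homomorphisms $\cF_i\to\cF_{i'}$ exactly when $i=i'$. Hence $w'\leq w$.
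\end{proof}

\begin{lem}\label{lem:strat}
Let $\cA$ be a complex on $\Aff^n_{\FF_q}$ with $c(\cA)\leq C$, where $C\geq2$. There are closed subvarieties $\Aff^n=X_n\supset\dots\supset X_{-1}=\varnothing$ over $\FF_q$, of degree at most $C^{O_n(1)}$, such that $X_j\smallsetminus X_{j-1}$ is empty or smooth of pure dimension $j$, and $\cA$ is lisse on it.
\end{lem}

\begin{proof}
Suppose that $X_j$ has been constructed, with dimension $\leq j$ and degree $\Delta$, where $j\geq1$. Let $Y$ be the union of its $j$-dimensional components. A general linear projection $\pi\colon Y\to\Aff^j$ over $\overline\FF_q$ is finite, and it is \'etale outside a discriminant hypersurface of degree $\leq\Delta^2$. By (Q1) and (Q2), $\pi_*(\cA|_Y)$ is lisse outside a hypersurface of degree $\ll C\Delta^{O(1)}$.

Let $Z$ be the union of the preimages of these two hypersurfaces and the remaining components of $X_j$. Then $X_j\smallsetminus Z$ is smooth. On this set $\cA$ is a direct summand of $\pi^*\pi_*(\cA|_Y)$, hence lisse. The same holds for each Galois conjugate of $Z$, so we take their intersection as $X_{j-1}$. It is cut out by polynomials of degree $\leq\deg Z$. By B\'ezout's theorem its degree is at most $(\deg Z)^n\leq(C\Delta)^{O(1)}$.
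\end{proof}

\section{Bounds for complete sums}\label{s:complete}

Fix $a\geq1$. On $\ell^2(\FF_q^\times)$ define
\[
T\beta(x)=q^{-1/2}\sum_z\psi(x/z)\beta(z).
\]
This operator multiplies $\widehat\beta(\chi)=\sum_x\beta(x)\chi(x)$ by $\varepsilon(\chi)$, so $\|T\|\leq1$. For $h\in\FF_q^\times$ let $u_h$ be the operator of multiplication by $\sum_{n^a=x}\psi(hn)$. The same definitions make sense over any finite extension $F$.

\begin{prop}\label{prop:trace}
Let $k\geq1$ and $h,t\in\FF_q^\times$. Let each of $D_1,D_1',\dots,D_{k-1},D'_{k-1}$ be either the identity or some $u_{h'}$, the latter at most $m$ times in all. Then
\[
\Tr\bigl(u_t\,TD_{k-1}T\cdots D_1T\,u_h\,T^*D_1'\cdots T^*D'_{k-1}T^*\bigr)\ll_{a,m}k^{m+2}.
\]
\end{prop}

We show that these sums form a lisse family in $t\neq0$, and then bound their mean square over $t$. The first step uses toric compactifications, as in Denef and Loeser \cite{DL}, but it does not require non-degeneracy.

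\begin{lem}\label{lem:toric}
Let $\TT$ be a torus over $\overline\FF_q$ and let $f_t=tx^{e_0}+\sum_{i=1}^rc_ix^{e_i}$, where the $e_i$ are characters of $\TT$ and $c_i\neq0$. Assume that for every real linear form $\deg$ on the character lattice with $\deg e_0>0$, there are a cocharacter $\lambda$ and an index $i\geq0$ such that
\[
q\nmid\langle e_i,\lambda\rangle,\qquad\deg e_i\geq\deg e_0,\qquad
\deg e_j<\deg e_i\ \text{ whenever }j\neq i\text{ and }\langle e_j,\lambda\rangle\neq0.
\]
Then $R\pi_!\cL(f_t)$ is lisse, where $\pi\colon\TT\times\Gm\to\Gm$ is the projection to $t$.
\end{lem}

\begin{proof}
Choose a smooth complete fan such that $e_0$ and all $e_i-e_j$ have constant sign on the relative interior of each cone. Let $\overline\TT$ be its toric variety, and extend $\cL(f_t)$ by zero to $\overline\TT\times\Gm$. By properness it suffices to show that this sheaf is locally acyclic over $\Gm$. Any sheaf pulled back from $\overline\TT$ has this property. For both facts see \cite[Th.\ finitude, 2.16 and Appendice]{SGA}.

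Consider a point $(z,t_0)$, with $z$ in the orbit of the cone $\sigma$. Take $\phi$ in the relative interior of $\sigma$ and put $\deg=-\langle\cdot,\phi\rangle$. If $\deg e_0\leq0$, then $x^{e_0}$ is regular at $z$. Near $(z,t_0)$ our sheaf is then a pullback from $\overline\TT$ tensored with the lisse sheaf $\cL(tx^{e_0})$, and we are done.

Otherwise take $\lambda$ and $i$ as in the hypothesis, and put $c_0=t_0$. Let $f^\lambda$ be the sum of the $\lambda$-invariant terms of $f_{t_0}$. Then
\[
f_t=f^\lambda+c_ix^{e_i}u,\qquad
u=1+\sum_{\substack{j\neq i\\ \langle e_j,\lambda\rangle\neq0}}\frac{c_j}{c_i}x^{e_j-e_i}+\frac{t-t_0}{c_i}x^{e_0-e_i}.
\]
Every term of $u-1$ is regular at $(z,t_0)$ and vanishes there. On an \'etale neighbourhood there is thus a function $\tau$ with $\tau^{\langle e_i,\lambda\rangle}=u$ and $\tau(z,t_0)=1$. Using the action of $\TT$ on $\overline\TT$, define
\[
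\Psi(x,t)=\bigl(\lambda(\tau(x,t))\cdot x,\ t\bigr).
\]
Let $\partial_\lambda$ be the vector field of $\lambda$. The Jacobian determinant of $\Psi$ at $(z,t_0)$ is $1+\partial_\lambda\tau(z,t_0)$. This equals $1$, because $\partial_\lambda$ multiplies each term of $u-1$ by a scalar. So $\Psi$ is \'etale at $(z,t_0)$. It preserves $\TT\times\Gm$ and its complement, and $f_t=(f^\lambda+c_ix^{e_i})\circ\Psi$. Our sheaf is therefore \'etale locally, over $\Gm$, a pullback from $\overline\TT$.
\end{proof}

\begin{lem}\label{lem:onevar}
Keep the notation of Proposition \ref{prop:trace}. Let $F/\FF_q$ be finite, and let $\delta_Y$ be the indicator function of $Y\in F^\times$. Then
\[
\bigl\langle u_hT^*D_1'\cdots T^*D'_{k-1}T^*\delta_Y,\ T^*D_1^*\cdots T^*D_{k-1}^*T^*\delta_Y\bigr\rangle\ll_{a,k}|F|^{-1/2}.
\]
\end{lem}

\begin{proof}
All sheaves in this proof are middle extensions on $\Aff^1$, and we replace tensor products and pullbacks by their middle extensions. Consider geometrically irreducible sheaves that are wildly ramified at $0$. Such a sheaf $\cF$ has
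\begin{itemize}
\item \emph{type A} if $0$ is one of its slopes at $\infty$ and all other slopes there exceed $1/a$;
\item \emph{type B} if its smallest slope at $\infty$ is $1/a$ and $H^1_c(\Aff^1_{\overline\FF_q},\cF)\neq0$.
\end{itemize}
No sheaf has both types.

\emph{If $\cF$ has type A and $h'\neq0$, then $\cF\otimes[a]_*\cL(h'n)$ is geometrically a sum of sheaves of type B.} It is the sum of the sheaves $[a]_*\cG$, where $\cG=\cF_1\otimes\cL(h'n)$ and $\cF_1$ runs over the irreducible components of $[a]^*\cF$. These components are conjugate under the $a$-th roots of unity. So each is wild at $0$, and at $\infty$ it has the slope $0$ and no slope in $(0,1]$. Hence the smallest slope of $\cG$ at $\infty$ is $1$.

Let $\zeta\neq1$ be an $a$-th root of unity. An isomorphism $[\times\zeta]^*\cG\simeq\cG$ would give $[\times\zeta]^*\cF_1\otimes\cL(h'(\zeta-1)n)\simeq\cF_1$. This is impossible, as only the left side has the slope $1$. Thus $[a]_*\cG$ is irreducible by Mackey's criterion. It is wild at $0$, and its smallest slope at $\infty$ is $1/a$. Finally, the Euler--Poincar\'e formula gives
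\[
-\chi_c(\Aff^1,[a]_*\cG)=-\chi_c(\Aff^1,\cG)\geq\operatorname{Swan}_\infty\cG-\operatorname{rank}\cG+\operatorname{Swan}_0\cG>0 .
\]

\emph{If $\cF$ has type A or B, and $\widehat\cF$ is its Fourier transform, then $[x\mapsto-1/x]^*\widehat\cF$ has type A.} We use Laumon's theory, as in \cite[7.3--7.5]{ESDE}. Being wild at $0$, the sheaf $\cF$ is Fourier, so $\widehat\cF$ is irreducible. A slope $s>0$ of $\cF$ at $0$ gives the slope $s/(1+s)$ of $\widehat\cF$ at $\infty$, so $\widehat\cF$ is wild there. The inertia invariants of $\widehat\cF$ at $0$ are $H^1_c(\Aff^1_{\overline\FF_q},\cF)$. The quotient by these invariants has the slopes $s/(1-s)$, where $s<1$ runs over the slopes of $\cF$ at $\infty$. For either type, $\widehat\cF$ therefore has the slope $0$ at $0$, and its other slopes there exceed $1/a$.

Now $T^*\delta_Y(x)=|F|^{-1/2}\psi(-Y/x)$, and $\cL(-Y/x)$ has type A. Also $u_{h'}^*=u_{-h'}$. By induction, each vector $T^*D_1\cdots T^*D_{k-1}T^*\delta_Y$ has the form
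\[
\pm|F|^{-1/2}t_\cF+\beta,\qquad\|\beta\|_2\ll_{a,k}|F|^{-1/2},
\]
where $\cF$ is pure of weight $0$ and all its geometric components have type A. The conductor of $\cF$ is bounded in terms of $a$ and $k$, by \cite[Proposition 8.2]{FKM15}. The error $\beta$ accounts for the boundedly many points at which we pass to middle extensions, and for the term $z=0$ in each Fourier transform. After applying $u_h$ we have the same form with components of type B. The lemma follows from the Riemann Hypothesis \cite{WeilII}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trace}]
The trace is a sum over variables $x_0,\dots,x_k$ and $x_0',\dots,x_k'$, with $x_0'=x_0$ and $x_k'=x_k$. We view them as the vertices of a cycle of length $2k$, with top vertex $x_k$. Call a vertex $v$ \emph{marked} if it carries an operator $u_{h_v}$. At a marked vertex we use the coordinate $n_v$, with $x_v=n_v^a$. Write $y$ for this coordinate at the top. The trace is $q^{-k}S(t;\FF_q)$, where $S(t;F)$ is the sum of $\psi(f_t)$ over the $F$-points of a torus of dimension $2k$, and
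\[
f_t=ty+\sum_{v\text{ marked, not top}}h_vn_v+\sum_{j=1}^k\Bigl(\frac{x_j}{x_{j-1}}-\frac{x'_j}{x'_{j-1}}\Bigr).
\]
The terms of the last sum correspond to the edges of the cycle.

We check the hypothesis of Lemma \ref{lem:toric}, normalizing $\deg y=1$. A set $\mathcal V$ of vertices defines a cocharacter, which scales $x_v$ by $\tau^a$ and $n_v$ by $\tau$ for $v\in\mathcal V$. The non-invariant terms are the edges with exactly one end in $\mathcal V$, of weight $\pm a$, and the $n_v$ with $v\in\mathcal V$, of weight $1$. We need a set $\mathcal V$ for which exactly one of these terms has maximal degree, and this degree is at least $1$.

If both edges at the top have degree $<1$, let $\mathcal V$ consist of the top. Otherwise one of them has degree $s\geq1$. Starting with that edge, walk around the cycle as long as the edges have degree $s$. A vertex $x_j$ or $x_j'$ reached in this way, with $j<k$, has degree $a-(k-j)s<a$. If it is marked, then $\deg n_v<1$. There are two cases.
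\begin{itemize}
\item If we meet an edge of degree $s'\neq s$, let $\mathcal V$ be the set of vertices reached so far, without the top. Its two boundary edges have the degrees $s$ and $s'$, and the larger of them is the required term.
\item If all edges have degree $s$, let $\mathcal V$ be the whole cycle. Then $ty$ is the required term.
\end{itemize}
Hence $S(t;F)$ is the trace function of a mixed lisse complex on $\Gm$.

Write $S(t;F)=\sum_yH(y)\psi(ty)$. Then $|F|^{-k}H(y)$ is the inner product of Lemma \ref{lem:onevar} with $Y=y^a$. By Parseval's identity, $\sum_t|S(t;F)|^2\ll_{a,k}|F|^{2k+1}$. Lemma \ref{lem:weights} now bounds $q^{-k}|S(t;\FF_q)|$ by the sum of the Betti numbers of $\cL(f_t)$.

To estimate this sum, integrate out the unmarked vertices. By the construction of Kloosterman sheaves \cite[Chapter 4]{GKM}, we obtain a shifted sheaf on a torus of dimension $\leq m+2$. It is the tensor product of an Artin--Schreier sheaf and at most $m+2$ pullbacks of sheaves $\KL_j$, $j\leq k$, under maps $\pm(n_v/n_{v'})^a$. By (Q1) the sum of its Betti numbers is $\ll_{a,m}k^{m+2}$.
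\end{proof}

\section{The large sieve with angular restrictions}\label{s:sieve}

Proposition \ref{prop:trace} only covers products in which all factors $T$ precede all factors $T^*$. The following lemma shows that these suffice. We write $\|\cdot\|_\HS$ for the Hilbert--Schmidt norm.

\begin{lem}\label{lem:operator}
Let $Z$ be an operator on a finite-dimensional Hilbert space with $1+Z+Z^*\geq0$. For every $l\geq1$ we can write $Z=Z_1+Z_2$ with $\|Z_1\|\leq l-1$ and $\|Z_2\|_\HS\leq2^{l-1}\|Z^l\|_\HS$.
\end{lem}

\begin{proof}
The hypothesis says that $\|Z\beta\|\leq\|(1+Z)\beta\|$ for all $\beta$. So $1+Z$ is invertible, and $C=Z(1+Z)^{-1}$ has norm at most $1$. Moreover $(1+Z)^{-1}=1-C$. Iterating $Z=C+CZ$ gives
\[
Z=(C+\dots+C^{l-1})+Z^l(1-C)^{l-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sieve}]
Put $K=\lfloor2\pi/|I|\rfloor$ and $R=\lceil K^{4l}q^{\delta/2}\rceil$. We may assume that $N$ is an integer. The hypothesis on $N$ gives
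\begin{equation}\label{eq:NR}
q(NR/q)^{l+1}\ll K^{2l}\ll q^{1/2}.
\end{equation}
In particular $NR=o(q)$. Let $\theta_0$ be the midpoint of $I$ and set
\[
\Phi=1+\Phi_++\Phi_+^*,\qquad\Phi_+=\sum_{1\leq k<K}\Bigl(1-\frac kK\Bigr)e^{-ik\theta_0}T^k.
\]
For $\chi\neq\chi_0$, the operator $\Phi$ multiplies $\widehat\beta(\chi)$ by the Fej\'er kernel at $\theta(\chi)-\theta_0$. For $\chi_0$ it multiplies by a value of the harmonic extension of that kernel. Thus $\Phi\geq0$, and the multiplier is at least $4K/\pi^2\geq1/|I|$ when $\theta(\chi)\in I$. It therefore suffices to prove that
\begin{equation}\label{eq:goal}
\langle\Phi\beta,\beta\rangle\leq2l
\end{equation}
for every unit vector $\beta$ supported on $\{n^a:n\leq N\}$.

\emph{A cutoff.} On $\FF_q$ let
\[
w_0=\frac{1_{[-2NR,2NR]}*1_{[-NR,NR]}}{2NR+1},\qquad w(n)=1-\prod_{\zeta^a=1}\bigl(1-w_0(\zeta n)\bigr),
\]
where $\zeta\in\FF_q$. Then $0\leq w\leq1$, $w=1$ on $[1,NR]$, and $w(n)$ depends only on $n^a$. Write $w(n)=\sum_h\widehat w(h)\psi(hn)$. Cauchy--Schwarz gives $\sum|\widehat{w_0}(h)|\leq\sqrt2$, so
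\[
\sum_h|\widehat w(h)|\ll1,\qquad\rho:=\widehat w(0)\ll NR/q.
\]
Let $P$ be multiplication by the function which equals $w(n)$ at $x=n^a$, and $\rho$ when $x$ is not an $a$-th power. Then $0\leq P\leq1$, $\Tr P\leq2q\rho$, and
\begin{equation}\label{eq:P}
P=\rho+P^\circ,\qquad P^\circ=\frac1{(a,q-1)}\sum_{h\neq0}\widehat w(h)u_h.
\end{equation}

\emph{Traces.} Put $A_k=P^{1/2}T^kP^{1/2}$. Let $X_j$ be the maximum of $\|A_{k_j}\cdots A_{k_1}\|_\HS^2$ over $1\leq k_i\leq K$, and let $X_0=\Tr P$. With $B=T^{k_j}P\cdots PT^{k_1}$, this squared norm equals
\[
\Tr(PBPB^*)=\Tr(P^\circ BP^\circ B^*)+\rho\|BP^{1/2}\|_\HS^2+\rho\|P^{1/2}B\|_\HS^2-\rho^2\|B\|_\HS^2 .
\]
In the first term on the right we expand every $P$ and $P^\circ$ by \eqref{eq:P}. Proposition \ref{prop:trace}, with $m=2j-2$, bounds it by $O(K^{2j})$ for $j\leq l$. The next two terms are each at most $\rho X_{j-1}$, since $T$ and $P^{1/2}$ are contractions. Hence $X_j\leq2\rho X_{j-1}+O(K^{2j})$, and \eqref{eq:NR} gives
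\[
X_l\ll q\rho^{l+1}+K^{2l}\ll K^{2l}.
\]
So $Z=P^{1/2}\Phi_+P^{1/2}$ satisfies $\|Z^l\|_\HS\leq K^lX_l^{1/2}\ll K^{2l}$. Also $1+Z+Z^*\geq P^{1/2}\Phi P^{1/2}\geq0$. We write $Z=Z_1+Z_2$ as in Lemma \ref{lem:operator}.

\emph{Amplification.} For $1\leq r\leq R$ put $\beta_r(x)=\beta(xr^{-a})$. These are unit vectors fixed by $P^{1/2}$, and dilations commute with $\Phi$. Therefore
\begin{equation}\label{eq:amp}
\langle\Phi\beta,\beta\rangle=\langle(1+Z+Z^*)\beta_r,\beta_r\rangle\leq2l-1+2\operatorname{Re}\langle Z_2\beta_r,\beta_r\rangle.
\end{equation}
Let $\Omega=\sum_r\beta_r\beta_r^*$. If $x$ lies in the support of $\beta_r$, then $r$ divides one of the at most $a$ integers $m\in[1,q)$ with $m^a\equiv x$. So each $x$ lies in $O(q^\epsilon)$ of these supports, and $\|\Omega\|\ll q^\epsilon$. As $\Omega\geq0$ has trace $R$, we get $\|\Omega\|_\HS\ll q^\epsilon R^{1/2}$. Thus
\[
\frac1R\sum_r\langle Z_2\beta_r,\beta_r\rangle=\frac{\Tr(Z_2\Omega)}R\ll q^\epsilon K^{2l}R^{-1/2}\ll q^{\epsilon-\delta/4}.
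\]
Averaging \eqref{eq:amp} over $r$ proves \eqref{eq:goal}.
\end{proof}

For the coefficients that we need, the complete mean square is asymptotically independent of $a$.

\begin{lem}\label{lem:diagonal}
If $N\leq q^{1-\delta}$ and $\alpha_n\ll q^\epsilon n^{-1/2}$ for every $\epsilon>0$, then
\[
\frac1{q-1}\sum_{\chi\mods q}\Bigl|\sum_{n\leq N}\alpha_n\chi^a(n)\Bigr|^2=\sum_{n\leq N}|\alpha_n|^2+o(1).
\]
\end{lem}

\begin{proof}
The off-diagonal terms have $m\equiv\zeta n$, where $\zeta\neq1$ has order $d\mid a$. Since $2N<q$, we have $d\geq3$. On non-zero vectors of the lattice $m\equiv\zeta n$, the $d$-th homogeneous cyclotomic polynomial takes non-zero values divisible by $q$. These vectors therefore have length $\gg q^{1/a}$. Consider a dyadic box with sides $X\geq X'$. It contains $\ll X^2/q+Xq^{-1/a}\ll Xq^{-\kappa}$ lattice points, where $\kappa=\min(\delta,1/a)$. It also contains $\ll X'$ of them. So it contributes $O(q^{\epsilon-\kappa/2})$.
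\end{proof}

\section{Type I sums and toric congruences}\label{s:typeI}

We use the $+uv$ shift of Friedlander and Iwaniec \cite{FI} together with Xu's method, following Fouvry, Kowalski, Michel and Sawin \cite{FKMS}. What we add is polynomial dependence on $k$. For the kernel $\Kl_k(mn)$, such dependence is available from \cite{KMS}. The second case below adapts arguments of Heath-Brown \cite{HB} and Pierce \cite{Pi}.

\begin{prop}\label{prop:typeI}
There is an absolute constant $A$ such that the following holds. Let $c$ be an integer and assume that either
\begin{enumerate}
\item $K=\Kl_k$ with $1\leq k<q$, $c<0$, $l=4$ and $C=k^A$; or
\item $K(x)=\sum_{y^b=x}\psi(y)$ with $b\nmid c$, $l\geq2$ and $C=1$.
\end{enumerate}
Let $W$ be smooth and supported in $[\frac12,4]$, and let $100q^{1/l}\leq N\leq q^{1/2+1/(2l)}$. For every function $\alpha$ on $\FF_q^\times$,
\[
\sum_x\sum_n\alpha(x)W\Bigl(\frac nN\Bigr)K(xn^c)\ll_c Cq^\epsilon N\|\alpha\|_1^{1-1/l}\|\alpha\|_2^{1/l}\Bigl(\frac{q^{1+1/l}}{N^2}\Bigr)^{1/(2l)}.
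\]
\end{prop}

\begin{proof}
Let $V=\lceil q^{1/l}\rceil$ and $U=N/(8V)$. Replace $n$ by $n+uv$ and average over $u\sim U$ and $1\leq v\leq V$. The new variable $n$ lies in $[N/4,4N]$. We have
\[
W\Bigl(\frac{n+uv}N\Bigr)=\int_\RR\frac Nu\widehat W\Bigl(\frac{tN}u\Bigr)e\Bigl(\frac{tn}u\Bigr)e(tv)\,dt,
\]
and the integrand is $\ll V(1+V|t|)^{-2}$. So our sum is
\[
\ll\frac1{UV}\sup_t\sum_{r\in\FF_q}\sum_{s\in\FF_q^\times}\nu(r,s)\Bigl|\sum_{v\leq V}e(tv)K(s(r+v)^c)\Bigr|,\qquad
\nu(r,s)=\sum_{n\equiv ru,\ xu^c\equiv s}|\alpha(x)|.
\]
Here and below, terms with $r+v=0$ are omitted. Clearly $\sum\nu\ll NU\|\alpha\|_1$. Since $NU\leq q$, the congruence $n_1u_2\equiv n_2u_1$ has $\ll q^\epsilon NU$ solutions, so $\sum\nu^2\ll q^\epsilon NU\|\alpha\|_2^2$. By H\"older's inequality it suffices to show that
\begin{equation}\label{eq:Sigma}
\sum_{\mathbf v\in[1,V]^{2l}}|\Sigma(\mathbf v)|\ll CqV^{2l},\qquad
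\Sigma(\mathbf v)=\sum_{r,s}\prod_{i=1}^lK(s(r+v_i)^c)\overline{K(s(r+v_{l+i})^c)}.
\end{equation}

\emph{Case (1).} Define $\Sigma(\mathbf v;F)$ in the same way over each finite extension $F$. It is the trace function of a mixed complex on $\Aff^8$, of complexity $\ll k^8$ by (Q1). With $K_j(v)=K(s_j(r_j+v)^c)$ we have
\[
\sum_{\mathbf v\in F^8}|\Sigma(\mathbf v;F)|^4=\sum_{\substack{r_1,\dots,r_4\\ s_1,\dots,s_4}}\Bigl|\sum_{v\in F}K_1(v)K_2(v)\overline{K_3(v)K_4(v)}\Bigr|^8.
\]
On the wild inertia group at $\infty$, the sheaf $[k]^*\KL_k$ is isomorphic to $\bigoplus_{\zeta^k=1}\cL(k\zeta x)$; see \cite[10.4.5]{GKM}. Let $J=\{j:r_j=r\}$ be non-empty. As $c<0$, the sheaf of the inner sum is totally wild at $v=-r$, unless $\sum_{j\in J}\pm\sigma_j=0$ for some roots $\sigma_j^k=s_j$. This condition leaves $O_k(|F|^{|J|-1})$ choices of $(s_j)_{j\in J}$, and there are $|F|$ choices of $r$. The inner sum is therefore $O_k(|F|^{1/2})$ for all but $O_k(|F|^4)$ tuples. So the fourth moment is $O_k(|F|^{12})$.

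Take the stratification of Lemma \ref{lem:strat}. Lemma \ref{lem:weights} gives $\Sigma(\mathbf v)\ll k^8q^{3-j/4}$ on $X_j\smallsetminus X_{j-1}$. The variety $X_j$ has at most $V^j\deg X_j\ll k^{O(1)}V^j$ points in the box. Since $V^jq^{3-j/4}\leq qV^8$, we obtain \eqref{eq:Sigma}.

\emph{Case (2).} Write $s=s_0t^b$, with $s_0$ running over representatives modulo $b$-th powers, and sum over $t$. For given $r$, the sum over $s$ is $O(q)$, and it is $O(1)$ unless
\[
\prod_{\sigma_i^b=(r+v_i)^c}(\sigma_1+\dots+\sigma_l-\sigma_{l+1}-\dots-\sigma_{2l})=0.
\]
The product is taken over all choices of roots, so it is a rational function of $r$ of bounded degree. Suppose that some $v_i$ differs from all the others. Then $\sigma_i$ is ramified at $r=-v_i$, because $b\nmid c$, while the other $\sigma_j$ are not. So the rational function is non-zero, and $\Sigma(\mathbf v)\ll q$. The remaining $O(V^l)$ tuples contribute $O(q^2V^l)=O(qV^{2l})$.
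\end{proof}

\begin{lem}\label{lem:congruence}
Let $1\leq a<b$. There is $\kappa=\kappa(b)>0$ such that, summing over $m,n\leq q^{3/5}$ and $d\leq q^{1/10}$,
\[
\sum_{\substack{m^a\equiv\pm n^b\mods q\\ m^a\neq n^b}}\frac1{\sqrt{mn}}\ll q^{-\kappa},\qquad
\sum_{\substack{d\equiv\pm mn^b\mods q\\ d\neq mn^b}}\frac1{\sqrt{dmn}}\ll q^{-\kappa}.
\]
\end{lem}

\begin{proof}
In the second sum we may assume $(d,m)=1$, at the cost of a factor $\log q$. After dyadic subdivision, both congruences take the form
\[
n^b\equiv\pm y^cz^{c'},\qquad n\sim N,\quad y\sim Y,\quad z\sim Z\leq Y,
\]
with $b\nmid c$ and $c'=\pm1$. In the first sum $y=m$, $c=a$ and $z=1$. In the second $\{y,z\}=\{d,m\}$ and $c=-c'$. Let $S$ be the number of solutions that occur. We must save a power of $q$ over $\sqrt{NYZ}$.

Each pair $(y,z)$ allows $O(1)$ values of $n$. Conversely each $n$ allows $O(1)$ pairs; in the second sum this uses coprimality and $YZ=o(q)$. So $S\ll\min(N,YZ)$. With $\kappa'=1/(1000b^2)$, we may thus assume that $q^{-\kappa'}\leq N/(YZ)\leq q^{\kappa'}$. The congruence is not an equality, so $\max(N,YZ)\gg q^{1/(b+1)}$. It follows that $Y\geq q^{1/(4b)}$ and $Z\leq N$.

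Majorize the ranges of $n$ and $y$ by a smooth function $W$, and apply Poisson summation in $n$. With $H=q^{1+\epsilon}/N$ and $K$ as in case (2) of Proposition \ref{prop:typeI},
\[
S\ll\frac{NYZ}q+\frac Nq\Bigl|\sum_{x,y}\alpha(x)W\Bigl(\frac yY\Bigr)K(xy^c)\Bigr|,\qquad
\alpha(x)=\sum_{\substack{0<|h|\leq H,\ z\sim Z\\ \pm h^bz^{c'}\equiv x}}\widehat W\Bigl(\frac{hN}q\Bigr).
\]
Clearly $\|\alpha\|_1\ll HZ$. For an interval $\mathcal I$ of length at most $q$, one has $\sum_{\chi\neq\chi_0}|\sum_{n\in\mathcal I}\chi(n)|^4\ll q^{1+\epsilon}|\mathcal I|^2$ by \cite{ACZ}. Orthogonality and Cauchy--Schwarz then give
\[
\|\alpha\|_2^2\ll H^2Z^2/q+q^\epsilon HZ\ll q^\epsilon HZ.
\]
Apply Proposition \ref{prop:typeI} with $l=4$ if $Y\geq q^{1/2}$, and with $l=8b$ otherwise. In both cases $q^{1/l}\leq Y^{1/2}$, so
\[
S\ll\frac{NYZ}q+q^\epsilon YZ\Bigl(\frac{q^{1/l}N}{Y^2Z}\Bigr)^{1/(2l)}\ll\sqrt{NYZ}\,\bigl(q^{-1/4}+q^{\kappa'+\epsilon}Y^{-1/(4l)}\bigr).
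\]
This suffices, since $Y^{1/(4l)}\geq q^{1/(128b^2)}$.
\end{proof}

\section{Proof of the moment estimates}\label{s:moments}

Let $1\leq a<b$. Let $\mathscr X$ be the set of even characters with $\chi^a,\chi^b\neq\chi_0$, and write $\EE=\frac2{q-1}\sum_{\chi\in\mathscr X}$. Only $O(1)$ even characters are omitted. So Lemma \ref{lem:gauss}, applied to $\pm x$, holds for $\EE$ up to a constant factor.

\begin{proof}[Proof of Theorem \ref{thm:moment}]
We may assume $|k|<q$. Insert \eqref{eq:dyadic} and consider the product $D_{N_1}(\chi^a)D_{N_2}(\chi^{-b})$. Put $\omega=1/60$. Call the pair $(N_1,N_2)$ \emph{central} if both entries lie in $[q^{1/2-\omega},q^{1/2+\omega}]$.

For a non-central pair, dualize each factor with $N_i>q^{1/2}$. The product of the two lengths is then at most $q^{1-\omega+\epsilon}$. The Gauss sums which occur are
\[
\varepsilon(\chi)^k\varepsilon(\chi^a)^{e_1}\varepsilon(\chi^{-b})^{e_2},\qquad e_1,e_2\in\{0,1\},
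\]
and $\varepsilon(\chi)^{-1}=\varepsilon(\chi^{-1})$ on $\mathscr X$. Since $b>a$, Lemma \ref{lem:gauss} applies unless $k=e_1=e_2=0$ or $(a,k,e_1,e_2)=(1,-1,1,0)$. Both cases are excluded, so the pair contributes $O(|k|q^{-\omega/2+\epsilon})$.

For a central pair, restore the omitted even characters at a cost $O(q^{-1/2+\omega})$. By orthogonality the average becomes
\[
q^{-1/2}\sum_\pm\sum_{n_1,n_2}\frac{W(n_1/N_1)W(n_2/N_2)}{\sqrt{n_1n_2}}\Kl_{|k|}\bigl(\pm(\xi n_1^an_2^{-b})^{-\operatorname{sgn}k}\bigr).
\]
One of the two variables has a negative exponent. Apply case (1) of Proposition \ref{prop:typeI} to it, and absorb the other variable in $\alpha$. The result is
\[
\ll|k|^Aq^{\omega+\epsilon}\bigl(q^{5/4-3(1/2-\omega)}\bigr)^{1/8}=|k|^Aq^{-1/120+\epsilon}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:mollified}
Fix a smooth real function $G$, equal to $1$ near $0$ and vanishing on $[1/400,\infty)$. Put $U(\chi)=L(\chi,\frac12)M_G(\chi)$. Then
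\[
\EE\,U(\chi^a)\overline{U(\chi^b)}\varepsilon(\chi)^k=
\begin{cases}1+o(1)&k=0,\\ o(1)&k=-1,\\ O(|k|^Aq^{-1/200})&\text{otherwise.}\end{cases}
\]
The same holds for $\EE\,U(\chi^a)\varepsilon(\chi)^k$, with $O(|k|q^{-1/5})$ in the last case.
\end{prop}

\begin{proof}
Opening the two mollifiers costs a factor $O(q^{1/400})$. By Theorem \ref{thm:moment}, only the cases $k=0$ and $(a,k)=(1,-1)$ remain.

Let $k=0$ and decompose as in the previous proof. Pairs with a dualized factor contribute $o(1)$, by Lemma \ref{lem:gauss}. To all other pairs, including the central ones, we apply orthogonality. They contribute
\[
\sum_{\substack{m,n\leq q^{3/5}\\ m^a\equiv\pm n^b}}\frac{\gamma(m,n)}{\sqrt{mn}}+o(1),
\]
where $m$ and $n$ include the mollifier variables, and $\gamma(m,n)\ll(mn)^\epsilon$. For $m,n$ below a small fixed power of $q$ we have $\gamma(m,n)=\sum_{d\mid m}\mu(d)\sum_{d'\mid n}\mu(d')$, which vanishes unless $m=n=1$. By Lemma \ref{lem:congruence} we may restrict to $m^a=n^b$. These solutions have $mn=t^{(a+b)/(a,b)}$ with $t\geq1$, and the exponent is at least $3$. So their sum is $1+o(1)$.

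Let $(a,k)=(1,-1)$. We first use $L(\chi,\frac12)\varepsilon(\chi)^{-1}=L(\bar\chi,\frac12)$ and then argue in the same way. Dualizing now produces only $\varepsilon(\chi^{-1})$ and $\varepsilon(\chi^{-b})$, so Lemma \ref{lem:gauss} applies. The other pairs lead to the congruence $d\equiv\pm mn^b$, where $d$ is the variable of $M_G(\chi)$. By Lemma \ref{lem:congruence} we may restrict to $d=mn^b$. As $d$ is squarefree and $b\geq2$, this forces $n=1$. We are left with $\sum_d\mu(d)d^{-1}G(\log_qd)$, which is $o(1)$ by the prime number theorem.

For $\EE\,U(\chi^a)\varepsilon(\chi)^k$, dualize every $D_N$ with $N>q^{1/2}$. Lemma \ref{lem:gauss} gives the bound $O((1+|k|)q^{-1/5})$, except for two terms. For $k=0$ we get a sum over $m^a\equiv\pm1$ with $m<q$. Besides $m=1$ it has $O(1)$ terms, each with $m\gg q^{1/a}$. For $(a,k)=(1,-1)$ the functional equation leads again to $\sum_d\mu(d)d^{-1}G(\log_qd)$.
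\end{proof}

\section{Mollifiers and non-vanishing}\label{s:nonvanishing}

In this section implied constants are independent of $a$ and $b$. Only the terms $o(1)$ and the threshold for $q$ may depend on them.

Fix a smooth real function $G_0$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. For $0<\vartheta\leq1/400$ and an integer $J\geq1$, put
\[
\vartheta_j=2^{-j}\vartheta,\qquad G_j(y)=G_0(y/\vartheta_j),\qquad G=\frac1J\sum_{j=1}^JG_j .
\]
Let $U=L(\cdot,\frac12)M_G$. In the $j$-th summand we apply Lemma \ref{lem:three} with $\delta=\vartheta_j$. For even $\chi\neq\chi_0$ this gives $U=U'+U''$, where
\begin{equation}\label{eq:split}
U''=\frac1J\sum_{j=1}^JL_{g_{\vartheta_j}}M_{G_j},\qquad
|U'|\leq\frac1J\sum_{j=1}^J\sum_{i=1,2}|L_{F_{i,j}}M_{G_j}|+o(1).
\end{equation}
The Dirichlet polynomial $U''$ has length at most $q^{1/2+3\vartheta}$. Each $L_{F_{i,j}}M_{G_j}$ has length at most $q^{1/2-\vartheta_J}$. For $D=\sum\alpha_n\chi(n)$ we write $\mathcal N(D)=\sum|\alpha_n|^2$.

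\begin{lem}\label{lem:norms}
For fixed $\vartheta$ and $J$, the following hold as $q\to\infty$.
\begin{enumerate}
\item If $D=L_{F_{i,j}}M_{G_j}$, then $\mathcal N(D)$ and $\mathcal N(D^2)$ are $O_{\vartheta,J}(1)$.
\item We have $\mathcal N(U'')\leq C_0/J+o(1)$, where $C_0$ is absolute.
\end{enumerate}
\end{lem}

\begin{proof}
We use the Fourier method for smooth sieve weights, as in \cite[Lemma 4.1]{Po}. A smooth compactly supported function can be written as $F(x)=\int F^\sharp(\tau)e^{-(1+i\tau)x}d\tau$, with $F^\sharp$ rapidly decreasing. Thus $F(\log_qn)$ is a superposition of powers $n^{-z}$ with $z=(1+i\tau)/\log q$.

(1) For $r=1,2$, the coefficients of $D^r$ are superpositions of sequences $\beta(n)/\sqrt n$, where
\[
\sum_n\beta(n)n^{-s}=\prod_{i\leq r}\frac{\zeta(s+z_i)}{\zeta(s+z_i')}.
\]
Let $X\geq2$ bound all the parameters $|\tau|$. Then $\beta(p)\ll\min(X\log_qp,\ p^{-1/\log q})$, so
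\[
\sum_n\frac{|\beta(n)|^2}n\ll\exp\Bigl(\sum_p\frac{|\beta(p)|^2}p\Bigr)\ll X^{O(1)}.
\]
The claim follows from Minkowski's inequality and the rapid decay in the parameters.

(2) For $H_1,H_2$ in a bounded set of smooth functions with fixed compact support,
\begin{equation}\label{eq:selberg}
\log q\sum_{d_1,d_2}\frac{\mu(d_1)\mu(d_2)}{[d_1,d_2]}H_1(\log_qd_1)H_2(\log_qd_2)=\int_0^\infty H_1'(y)H_2'(y)\,dy+o(1).
\end{equation}
Indeed, the relevant Euler product is $\prod_p(1-p^{-1-z_1}-p^{-1-z_2}+p^{-1-z_1-z_2})$. It is always $O(\log^3q)$, and it equals $(1+o(1))z_1z_2/(z_1+z_2)$ for $|\tau_i|\leq\sqrt{\log q}$. Integrating against $H_1^\sharp H_2^\sharp$ gives \eqref{eq:selberg}.

The $m$-th coefficient of $U''$ is $m^{-1/2}\sum_{d\mid m}\mu(d)f(\log_qm,\log_qd)$, where
\[
f=\frac1J\sum_jf_j,\qquad f_j(t,y)=g_{\vartheta_j}(t-y)G_j(y).
\]
Expand the square. The sum over the multiples $m$ of $[d_1,d_2]$ can be replaced by an integral, since $m/[d_1,d_2]\geq q^{1/4}$ on the support. Then \eqref{eq:selberg} gives
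\[
\mathcal N(U'')=\int_\RR\int_0^\infty|\partial_yf(t,y)|^2\,dy\,dt+o(1).
\]
The function $\partial_yf_j$ is $O(1/\vartheta_j)$ and is supported in a set of area $O(\vartheta_j^2)$. Hence the integral is $\ll J^{-2}\sum_{j\leq j'}\vartheta_{j'}/\vartheta_j\ll1/J$.
\end{proof}

Given $I$, choose a smooth function $0\leq\phi\leq1_I$ on the circle, whose Fourier coefficients satisfy $\widehat\phi(0)\geq|I|/4\pi$ and $\widehat\phi(k)\ll_B|I|(1+|k||I|)^{-B}$. Define a measure on $\mathscr X$ by
\begin{equation}\label{eq:measure}
\nu(\chi)=\frac{2\phi(\theta(\chi))}{(q-1)\widehat\phi(0)}\leq\frac{8\pi}{(q-1)|I|}1_I(\theta(\chi)).
\end{equation}
Let $D$ be a Dirichlet polynomial with coefficients $\ll q^\epsilon n^{-1/2}$, whose length is admissible in Theorem \ref{thm:sieve} for some fixed $l$ and $\delta$. That theorem and Lemma \ref{lem:diagonal} give
\begin{equation}\label{eq:mean}
\int|D(\chi^a)|^2\,d\nu\leq16\pi l\,\mathcal N(D)+o(1),
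\end{equation}
and likewise with $b$ in place of $a$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $|L(\bar\chi,\frac12)|=|L(\chi,\frac12)|$, we may assume $1\leq a\leq b$. The case $a=b$ follows from the case $(a,2a)$, so let $a<b$.

Take $\vartheta=1/400$. Fix $J$ with $32\pi C_0/J<1/4$, and put $l_0=\lceil1/\vartheta_J\rceil$. Let
\[
\eta=\min\Bigl(\frac{\vartheta_J}{10l_0},\ \frac1{400(A+1)}\Bigr).
\]
All these constants are absolute. Suppose that $|I|\geq q^{-\eta}$. Then \eqref{eq:mean} holds with $l=2$ for lengths up to $q^{1/2+3\vartheta}$, and with $l=l_0$ for lengths up to $q^{1-2\vartheta_J}$. In particular $\nu(\mathscr X)\ll1$.

Write $U_a(\chi)=U(\chi^a)$, and similarly for $U'$, $U''$ and for $b$. All norms are taken with respect to $\nu$. Apply \eqref{eq:mean} to $U''$ and to the squares of the polynomials $L_{F_{i,j}}M_{G_j}$. By \eqref{eq:split} and Lemma \ref{lem:norms},
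\begin{equation}\label{eq:upper}
\|U''_a\|_2,\ \|U''_b\|_2\leq\tfrac12,\qquad\|U'_a\|_4,\ \|U'_b\|_4\leq C_1,
\end{equation}
with $C_1$ absolute. On the other hand, expanding $\phi$ in its Fourier series and using Proposition \ref{prop:mollified}, we get
\begin{equation}\label{eq:first}
\int U_a\overline{U_b}\,d\nu=1+o(1),
\end{equation}
because $|I|^{-A-1}q^{-1/200}\leq q^{-1/400}$.

Let $\mathscr S$ be the set of $\chi\in\mathscr X$ with $\min(|U_a|,|U_b|)\geq\lambda$. Outside $\mathscr S$ we have $|U_aU_b|\leq\lambda(|U_a|+|U_b|)$. By \eqref{eq:upper} we can choose an absolute $\lambda>0$ such that the complement of $\mathscr S$ contributes at most $1/4$ to \eqref{eq:first}. H\"older's inequality then gives
\[
\frac12\leq\|U_a1_{\mathscr S}\|_2\|U_b1_{\mathscr S}\|_2\leq\Bigl(\frac12+C_1\nu(\mathscr S)^{1/4}\Bigr)^2 .
\]
Hence $\nu(\mathscr S)\geq(5C_1)^{-4}$.

Finally, $\mathcal N(M_G)\ll\log q$. By \eqref{eq:mean} and Chebyshev's inequality, both $M_G(\chi^a)$ and $M_G(\chi^b)$ are $O(\sqrt{\log q})$ on a subset of $\mathscr S$ of measure at least $\frac12\nu(\mathscr S)$. On this subset both central values are $\gg(\log q)^{-1/2}$ in modulus. By \eqref{eq:measure} it contains $\gg|I|q$ characters with angle in $I$.
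\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single}]
We may assume $a\geq1$, and we take $b=2a$ in the definition of $\mathscr X$. Let $J=1$. Since $\eta<1/40$, we can choose $\vartheta\leq1/400$ with $\frac12+3\vartheta<\frac23(1-10\eta)$. Then \eqref{eq:mean} applies, with $l=2$, to all three polynomials in \eqref{eq:split}. By Lemma \ref{lem:norms}, $\|U_a\|_2\ll_\eta1$. The last part of Proposition \ref{prop:mollified} gives $\int U_a\,d\nu=1+o(1)$, since $|I|^{-2}q^{-1/5}\to0$. By Cauchy--Schwarz, the set where $U_a\neq0$ has measure $\gg_\eta1$. We conclude by \eqref{eq:measure}.
\end{proof}

\end{document}
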